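\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Kee}{\mathbb K}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\Cee}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fsb}{\mathfrak{sb}}
\newcommand{\ev}{{\bar 0}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sdim}{sdim}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[subsection]{Remark}

\begin{document}

\title[Simple modular Lie superalgebras are wild]
{The classification of simple modular Lie superalgebras is wild}
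\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every algebraically closed field of characteristic $p>2$ and every
$n\geq 4$, a simple Lie superalgebra of dimension $2^{n-1}(p^n-1)$ is
attached to each non-zero even element of the Grassmann algebra with
$n$ generators. Two of these superalgebras are isomorphic exactly when
the two elements agree up to a linear change of generators and a scalar
factor. Consequently, the classification of simple finite dimensional
Lie superalgebras is wild in every odd characteristic. It even contains
the classification of all finite dimensional algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Throughout, $\Kee$ is an algebraically closed field of characteristic
$p>2$, and $n\geq 4$. The parity of $f$ is denoted by $|f|$, and $\Pi$
is the change of parity. Ideals and submodules are subsuperspaces, and
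isomorphisms preserve parity. A \emph{NIS} is a non-degenerate invariant
supersymmetric bilinear form. A classification problem is \emph{wild} if
it contains the classification of pairs of square matrices up to
simultaneous similarity. This is the usual criterion for a problem to
admit no list of normal forms.

\subsection{Classification: conjectures and known results}
For $p>3$, every simple finite dimensional Lie \emph{algebra} is
classical, of Cartan type, or a Melikyan algebra. This is the generalized
Kostrikin--Shafarevich (KSh) conjecture, proved by Block, Wilson, Premet
and Strade, see \cite{S}. The algebras of Cartan type are determined by
differential forms. Tyurin and Wilson reduced the volume forms to normal
shapes, and Skryabin did the same for the symplectic and contact forms,
see \cite{W,Sk}. So for Lie algebras the answer is an explicit list.

Leites \cite{L} conjectured that, for $p>5$, simple Lie
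\emph{super}algebras arise in the same way. One starts with the simple
complex ones, finite dimensional or of polynomial vector fields, reduces
modulo $p$, passes to simple subquotients, and deforms. For small $p$,
generalized Cartan prolongs are to be added, and Bouarroudj, Grozman and
Leites \cite{BGL1} found new simple superalgebras among them. The
superalgebras with indecomposable Cartan matrix, which include those of
Elduque \cite{El}, are classified in \cite{BGL2}. Their deformations are
studied in \cite{BGL3}. Much less is known about deformations of the
vectorial series, cf.\ \cite{BKLS}.

We show that the analogy with Lie algebras breaks down at this last
step, for every $p>2$. The deformations of a single vectorial series
already make an explicit list impossible.

\subsection{The superalgebras $\fsb_\sigma(n)$}
Set
\[
\cO=\cO(n;\underline 1|n)=\Kee[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)
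\otimes\Lambda(\xi_1,\dots,\xi_n),\qquad
\Delta=\sum_i\partial_{x_i}\partial_{\xi_i}.
\]
Let $\Lambda=\Lambda(\theta_1,\dots,\theta_n)$ be another Grassmann
algebra, on which $\GL(n)$ acts by linear substitutions. For
$I\subset\{1,\dots,n\}$, let $\xi_I$ and $\theta_I$ be the products over
$I$ in increasing order. For $\sigma=\sum\sigma_I\theta_I\in\Lambda_\ev$,
set
\[
e_I=\xi_I\prod_{j\notin I}x_j^{p-1},\qquad
s_\sigma=1+\sum_I\sigma_Ie_I .
\]
Define $\fsb_\sigma(n)$ to be the superspace $\Pi(\im\Delta)$ with the
bracket
\begin{equation}\label{def}
[a,b]=(-1)^{|a|}\Delta\big(s_\sigma^{-1}ab\big),
\end{equation}
where $|a|$ is the parity in $\cO$. The structure constants are
polynomials in $\sigma$.

\begin{Theorem}\label{th1}
For any $\sigma\in\Lambda_\ev$, formula \eqref{def} defines a Lie
superalgebra with a NIS, of superdimension
$2^{n-2}(p^n-1)\,|\,2^{n-2}(p^n-1)$. It is simple if and only if
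$\sigma\neq0$.
\end{Theorem}

\begin{Theorem}\label{th2}
Let $\sigma,\tau\in\Lambda_\ev$ be non-zero. Then
$\fsb_\sigma(n)\simeq\fsb_\tau(n)$ if and only if $\tau=\kappa M\sigma$
for some $\kappa\in\Kee^\times$ and $M\in\GL(n)$.
\end{Theorem}

Thus the isomorphism classes are the $\GL(n)$-orbits in a projective
space of dimension $2^{n-1}-1$. They depend on at least $2^{n-1}-n^2-1$
parameters.

\begin{Theorem}\label{th3}
The classification of simple finite dimensional Lie superalgebras over
$\Kee$ is wild. More precisely, for every $k\geq1$ the following hold,
each with a suitable $n$.

\textup{1)} There is a polynomial map $A\mapsto\sigma(A)\neq0$ from pairs
of $k\times k$ matrices to $\Lambda_\ev$ such that
$\fsb_{\sigma(A)}(n)\simeq\fsb_{\sigma(A')}(n)$ if and only if the pairs
$A$ and $A'$ are simultaneously similar.

\textup{2)} There is a polynomial map $R\mapsto\sigma(R)\neq0$ from the
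space of all bilinear multiplications on $\Kee^k$ to $\Lambda_\ev$ such
that $\fsb_{\sigma(R)}(n)\simeq\fsb_{\sigma(R')}(n)$ if and only if the
algebras $R$ and $R'$ are isomorphic.

All the superalgebras in \textup{1)} and \textup{2)} have a non-trivial
$\Zee$-grading.
\end{Theorem}

\begin{Corollary}\label{cor}
Every linear algebraic group over $\Kee$, in particular every finite
group, is a homomorphic image of the automorphism group of a simple
finite dimensional Lie superalgebra over $\Kee$.
\end{Corollary}

Here are the first members of the family.
\[
\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{|l|l|}\hline
$\sigma$&$\fsb_\sigma(n)$\\ \hline
$0$&graded, with center; a relative of $\mathfrak{sle}=SHO$, see \cite{LH}\\ \hline
$\theta_1\cdots\theta_n$ ($n$ even)&modular analog of the deformation found in \cite{CK}\\ \hline
$1$&counterpart of a non-standard volume form of \cite{W}\\ \hline
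$1+\theta_1\theta_2+\theta_3\theta_4+\alpha\theta_1\theta_2\theta_3\theta_4$
&pairwise non-isomorphic for $\alpha\in\Kee$;\\
($n=4$)&$\sdim=320|320$ if $p=3$\\ \hline
\end{tabular}
\]
In the last row, the ratio $\sigma_0\sigma_4/\sigma_2^2=\alpha/2$ of
homogeneous components is an invariant of the orbit.

\begin{Remark}
Several ingredients are borrowed. In the smooth setting, Schwarz
\cite{Sch} and Khudaverdian \cite{Kh} identified solutions of
$\Delta s=0$ with closed differential forms, and used their cohomology
classes to compare Batalin--Vilkovisky structures. For formal power
series over $\Cee$, the cohomology of $\Delta$ is one-dimensional, and it
gives the deformation of Cheng and Kac \cite{CK}. Normalizing a form by
successive approximations until only a de Rham class is left is the
method of \cite{W,Sk}. For the graded superalgebras $SHO$, automorphisms
were related to those of $\cO$ in \cite{TL}. The new point is that for
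$p>0$ the cohomology of $\Delta$ has dimension $2^n$, while the
isomorphisms act on it only through $\Kee^\times\times\GL(n)$.

Our superalgebras are filtered deformations of $\fsb_0(n)$. So they do
not refute the super KSh conjecture, provided deformations of non-simple
relatives are allowed, as they must be already for Lie algebras. We treat
only the shearing vector $\underline N=\underline 1$, and we do not claim
to have found all deformations of $\fsb_0(n)$.
\end{Remark}

Theorem \ref{th1} is proved in \S\ref{s2}, the two halves of Theorem
\ref{th2} in \S\ref{s3} and \S\ref{s4}, and the rest in \S\ref{s5}.

\section{A description of $\fsb_\sigma(n)$}\label{s2}

\subsection{The complex $(\cO,\Delta)$}
We call the $x_i$ and $\xi_i$ \emph{coordinates}, and say that $x_i$ and
$\xi_i$ are \emph{conjugate}. Give all coordinates degree 1, so that
$\cO=\bigoplus_{d=0}^{np}\cO_d$. Let $\fm$ be the maximal ideal. The
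components of $f$ in $\cO_0$ and $\cO_1$ are denoted by $f(0)$ and called
the \emph{linear part} of $f$, respectively. Note that $\partial_uf=0$ if
and only if the coordinate $u$ does not occur in $f$. The space
$\cO_{np}$ is spanned by $\bar u=\prod x_i^{p-1}\xi_i$.

Set $Z=\Ker\Delta$, $B=\im\Delta$ and $H=Z/B$. The complex $(\cO,\Delta)$
is the tensor product of $n$ complexes with differential
$x^a\xi\mapsto ax^{a-1}$. The cohomology of each factor is spanned by
$\xi$ and $x^{p-1}$. Hence the classes of the $e_I$ form a basis of $H$,
and we identify $H$ with $\Lambda$ by $[e_I]=\theta_I$. No monomial $e_I$
occurs in an element of $B$. Therefore the class $[f]$ of $f\in Z$ is
given by the coefficients of the $e_I$ in $f$.

Since $n\leq\deg e_I\leq n(p-1)$, we have
\begin{equation}\label{degrees}
Z_d=B_d\ \text{ for }d\leq3,\qquad
Z_{np-2}=\Kee z,\ \text{ where }z=\Delta\bar u\neq0,\qquad
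Z_{np-1}=Z_{np}=0.
\end{equation}
Let $b_k$ be the dimension of the part of $B$ of degree $k$ in $\xi$.
Then $b_{k-1}+b_k+\binom nk=\binom nkp^n$, so
$b_k=\binom{n-1}k(p^n-1)$. This gives the superdimension in Theorem
\ref{th1}.

\subsection{The bracket}\label{ssbr}
The Buttin bracket
\[
\{f,g\}=\sum_i\big(\partial_{x_i}f\,\partial_{\xi_i}g
+(-1)^{|f|}\partial_{\xi_i}f\,\partial_{x_i}g\big)
\]
makes $\Pi(\cO)$ a Lie superalgebra. The identity $[y,[y,y]]=0$ for odd
$y$, which must be required separately if $p=3$, holds because it holds
for polynomials over $\Zee$. The operator $X_f=\{f,\cdot\}$ is a
derivation of $\cO$, and it vanishes only if $f\in\Kee$. We have
$\{\fm^i,\fm^j\}\subset\fm^{i+j-2}$.

Call $s\in\cO$ a \emph{solution} if $s$ is even, $s(0)=1$ and
$\Delta s=0$. For example, $s_\sigma$ is a solution, and
$[s_\sigma]=\sigma$ because $1\in B$. For a solution $s$, set
\[
\Delta_sf=s^{-1}\Delta(sf)=\Delta f+s^{-1}\{s,f\}.
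\]
Then $\Delta_s^2=0$ and $\Delta_s1=0$. The identity
\begin{equation}\label{BV}
\Delta_s(fg)=(\Delta_sf)g+(-1)^{|f|}f\Delta_sg+(-1)^{|f|}\{f,g\}
\end{equation}
follows from the Leibniz rule for $s=1$. It holds for any $s$ because
$\Delta_s-\Delta$ is an odd derivation. In particular,
\begin{equation}\label{exact}
\{f,g\}=(-1)^{|f|}\Delta_s(fg)\quad\text{for }f,g\in\Ker\Delta_s.
\end{equation}
Therefore
\[
\fg(s):=\im\Delta_s=s^{-1}B
\]
is, after the change of parity, a Lie superalgebra with the Buttin
bracket. By \eqref{exact}, multiplication by $s_\sigma$ identifies
$\fg(s_\sigma)$ with $\fsb_\sigma(n)$. From now on we work with $\fg(s)$.
We will use the following four facts.

(a) $1\in\fg(s)$ if and only if $s\in B$, i.e., $[s]=0$.

(b) The elements $s^{-1}u$, where $u$ is a coordinate, lie in $\fg(s)$ by
\eqref{degrees}. They span $\fm/\fm^2$, so they generate the algebra
$\cO$.

(c) If the lowest term of $f-f(0)$ has degree $d\geq1$, then for a
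suitable coordinate $u$ the lowest term of $\{s^{-1}u,f\}$ has degree
$d-1$. Indeed, $X_u$ is, up to sign, the derivative with respect to the
conjugate of $u$. Consequently, no non-zero $\fg(s)$-stable subspace of
$\cO$ lies in $\fm$.

(d) For $q\in B_2$, the derivation $X_{s^{-1}q}$ maps $\cO$ into $\fm$
and acts on linear parts as $X_q$. The $B_2$-module $\cO_1$ is
irreducible. Indeed, the elements $x_i\xi_j\in B_2$, where $i\neq j$, act
irreducibly on the span of the $x$'s and on the span of the $\xi$'s,
while $\{x_1x_2,\xi_1\}=x_2$ and $\{\xi_1\xi_2,x_1\}=\xi_2$.

\subsection{The invariant form}
Let $\int f$ be the coefficient of $\bar u$ in $f$. The pairing
$\int s^2fg$ on $\cO$ is non-degenerate. Since $\int$ vanishes on partial
derivatives, integration by parts gives
\begin{equation}\label{parts}
\int s^2(\Delta_sa)b=(-1)^{|a|}\int s^2a\,\Delta_sb .
\end{equation}
Thus $\Ker\Delta_s$ is the orthogonal complement of $\im\Delta_s$. Hence
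the formula
\[
(\Delta_sa,g)=(-1)^{|a|}\int s^2ag\qquad(a\in\cO,\ g\in\fg(s))
\]
defines a non-degenerate form on $\fg(s)$. By \eqref{parts},
$(\Delta_sa,\Delta_sb)=(-1)^{|a||b|}(\Delta_sb,\Delta_sa)$. Since $|a|$
is the parity of $\Delta_sa$ in the Lie superalgebra, the form is
supersymmetric. By \eqref{exact},
\begin{equation}\label{cubic}
(\{f,g\},h)=(-1)^{|g|}\int s^2fgh\quad
\text{for }f\in\Ker\Delta_s\text{ and }g,h\in\fg(s).
\end{equation}
If $f=\Delta_sa$, then \eqref{exact} and \eqref{parts} give the same
value for $(f,\{g,h\})$. So the form is a NIS.

\subsection{Proof of Theorem \ref{th1}}
Only simplicity remains. If $[s]=0$, then $1$ is a central element of
$\fg(s)$.

Let $[s]\neq0$, and let $J$ be a non-zero ideal. By (a), a non-zero
element of $J$ is not constant. By (c), some element of $J$ has a
non-zero linear part. By (d), the linear parts of the elements of $J$
fill $\cO_1$.

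Suppose that $J\neq\fg(s)$. Then $J^\perp$ is also a non-zero ideal, and
$\{J,J^\perp\}=0$ since the form is a NIS. Take $f\in J$ and
$g\in J^\perp$ with linear parts $x_1$ and $\xi_1$. Then $\{f,g\}(0)=1$,
a contradiction. \qed

\section{A description of the symmetries of $\Delta$}\label{s3}

A \emph{symmetry} is an operator $\Psi\colon f\mapsto w\,\Phi(f)$, where
$\Phi$ is an automorphism of the superalgebra $\cO$ and $w$ is even with
$w(0)=1$, such that
\[
\Psi\Delta=\lambda\Delta\Psi\quad\text{for some }\lambda\in\Kee^\times .
\]
Symmetries form a group, which acts on $H$ and on the set of solutions.
The \emph{linear part} of $\Psi$ is the linear substitution induced by
$\Phi$ on $\fm/\fm^2$.

For $g\in\GL(n)$ and $\mu\in\Kee^\times$, let $L_{g,\mu}$ be the
automorphism
\[
x_j\mapsto\sum_i(g^{-1})_{ji}x_i,\qquad
\xi_j\mapsto\mu\sum_ig_{ij}\xi_i .
\]
It is a symmetry with $\lambda=\mu^{-1}$. A matrix $M$ acts on $\Lambda$
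by $\theta_j\mapsto\sum_i M_{ij}\theta_i$.

\begin{Lemma}\label{lin}
The symmetry $L_{g,\mu}$ acts on $H=\Lambda$ as $\sigma\mapsto\kappa M\sigma$,
where $\kappa=(\det g)^{1-p}$ and $M_{ij}=\mu g_{ij}^p$. Every pair
$(\kappa,M)\in\Kee^\times\times\GL(n)$ arises in this way.
\end{Lemma}

\begin{proof}
It suffices to check the formula on generators of the group of pairs
$(g,\mu)$. If $g$ is diagonal, then $e_I$ is multiplied by
$(\det g)^{1-p}\prod_{i\in I}\mu g_{ii}^p$, as required.

Consider the transvection $\xi_2\mapsto\xi_2+c\xi_1$,
$x_1\mapsto x_1-cx_2$. It fixes $\xi_1\xi_2$, $x_1^{p-1}x_2^{p-1}$ and
$x_2^{p-1}\xi_1$. It sends $x_1^{p-1}\xi_2$ to
$(x_1-cx_2)^{p-1}(\xi_2+c\xi_1)$, in which $x_1^{p-1}\xi_2$ and
$x_2^{p-1}\xi_1$ have coefficients $1$ and $c^p$. So it acts on $\Lambda$
by $\theta_2\mapsto\theta_2+c^p\theta_1$. The other transvections with
adjacent indices are treated in the same way.

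Given $(\kappa,M)$, choose $\delta$, $\mu$ and $g$, in this order, so that
\[
\delta^{1-p}=\kappa,\qquad \mu^n=\delta^{-p}\det M,\qquad
g_{ij}^p=\mu^{-1}M_{ij}.
\]
Then $(\det g)^p=\delta^p$, so $\det g=\delta$.
\end{proof}

The next lemma is the reason why the family is large.

\begin{Lemma}\label{weight}
The linear part $L$ of a symmetry $\Psi$ is one of the $L_{g,\mu}$, and
$\Psi$ acts on $H$ in the same way as $L$.
\end{Lemma}

\begin{proof}
Give each $x_i$ weight $1$ and each $\xi_i$ weight $p-1$. Then $\Delta$
has weight $-p$, and \emph{all the $e_I$ have the same weight} $n(p-1)$.

The element $\Phi(x_i)$ is even and lies in $\fm$, so it equals $L(x_i)$
plus terms of weight $>1$. Every monomial of the odd element
$\Phi(\xi_i)$ contains some $\xi_j$, so $\Phi(\xi_i)$ equals $L(\xi_i)$
plus terms of weight $>p-1$. Hence $\Psi=\sum_{k\geq0}\Psi_k$, where
$\Psi_k$ raises the weight by $k$ and $\Psi_0=L$.

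Comparing weights, we get $\Psi_k\Delta=\lambda\Delta\Psi_k$ for each
$k$. So each $\Psi_k$ acts on $H$, and for $k>0$ it acts by zero because
$H$ has only one weight. Finally, applying $L\Delta=\lambda\Delta L$ to
the products $x_j\xi_l$ shows that $L=L_{g,1/\lambda}$ for some $g$.
\end{proof}

\begin{Lemma}\label{step}
Let $f$ be a scalar multiple of an odd monomial of degree $k+2$, where
$k\geq1$. There is a symmetry $\Psi_f$ with trivial linear part such that
\[
\Psi_f(s)\equiv s+\Delta f\pmod{\fm^{k+1}}\quad\text{for every solution }s.
\]
\end{Lemma}

\begin{proof}
It suffices to find a symmetry $w\Phi$ such that $w\equiv1+\Delta f$ and
$\Phi(u)\equiv u$ modulo $\fm^{k+1}$ for all coordinates $u$. Write
$f=m(x)\xi_I$, where $I$ has an odd number $r$ of elements.

Let $r=1$ and $I=\{i\}$. Regard $\cO$ as the algebra of polyvector fields
over $\Kee[x]/(x_1^p,\dots,x_n^p)$. Contraction with
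$dx_1\wedge\dots\wedge dx_n$ identifies it with the space of differential
forms. It turns $\Delta$ into the exterior differential, up to a sign that
depends only on the degree of the form. The substitution
$x_i\mapsto x_i+m$ is an automorphism of the truncated polynomial algebra,
and its action on forms commutes with the exterior differential. On $\cO$
this action is $w\Phi$. Here $\Phi$ is the action on polyvector fields,
and $w=1+\partial_{x_i}m=1+\Delta f$ is the Jacobian. Since
$\deg m=k+1$, we have $\Phi(u)\equiv u$ modulo $\fm^{k+1}$.

Let $r\geq3$. Let $J$ be the ideal generated by the products of $r-1$
distinct $\xi_i$ with $i\in I$. Then $J^2=0$, and $J$ contains $\Delta f$
and $X_f(\cO)$. Hence $\Phi=1-X_f$ is multiplicative. Its linear part is
trivial, so it is an automorphism. By \eqref{BV}, for any $a\in\cO$,
\[
(1+\Delta f)\Phi(a)=a+(\Delta f)a-\{f,a\}=a+\Delta(fa)+f\Delta a .
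\]
The operator on the right commutes with $\Delta$.
\end{proof}

\begin{Proposition}\label{equiv}
Let $s$ and $t$ be solutions. A symmetry $\Psi$ with $\Psi(s)=t$ exists
if and only if $[t]=\kappa M[s]$ for some
$(\kappa,M)\in\Kee^\times\times\GL(n)$. If $\Psi=w\Phi$ is such a
symmetry, then $\lambda\Phi\colon\fg(s)\to\fg(t)$ is an isomorphism.
\end{Proposition}

\begin{proof}
The condition is necessary by Lemmas \ref{lin} and \ref{weight}.
Conversely, after applying a suitable $L_{g,\mu}$ we may assume that
$[s]=[t]$. Suppose that $t-s\in\fm^k$, where $k\geq1$. Since $t-s\in B$,
its component of degree $k$ equals $\Delta F$ for an odd
$F\in\cO_{k+2}$. Apply to $s$ the symmetries $\Psi_f$ for all terms $f$
of $F$. The resulting solution is congruent to $t$ modulo $\fm^{k+1}$,
and by Lemma \ref{weight} it has the same class. After finitely many
steps we reach $t$.

If $t=w\Phi(s)$, then
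\[
\Phi(\Delta_sa)=t^{-1}\Psi\Delta(sa)=\lambda t^{-1}\Delta(t\,\Phi a)
=\lambda\Delta_t(\Phi a).
\]
So $\Phi$ maps $\fg(s)$ onto $\fg(t)$, and
$\Phi\{a,b\}=\lambda\{\Phi a,\Phi b\}$ by \eqref{BV}.
\end{proof}

\section{A description of the isomorphisms}\label{s4}

In this section $s$ and $t$ are solutions with non-zero classes. We show
that every isomorphism $\fg(s)\to\fg(t)$ comes from a symmetry. The first
step is to single out the element
\[
z_s=\Delta_s\bar u=s^{-1}z
\]
in terms of the Lie bracket alone. By \eqref{degrees}, it spans
$\Ker\Delta_s\cap\fm^{np-2}$.

\begin{Lemma}\label{rank}
Let $f\in\fg(s)$ be even or odd. Then $\rk\ad_f\leq2n$ if and only if
$f\in\Kee z_s$.
\end{Lemma}

\begin{proof}
We have $(z_s,g)=\pm g(0)$. Hence $(\{z_s,g\},h)=\pm\{g,h\}(0)$, and this
depends only on the linear parts of $g$ and $h$. So $\rk\ad_{z_s}\leq2n$.

Conversely, let $f\neq0$ and $\rk\ad_f\leq2n$. By (a) of
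\S\ref{ssbr}, $f$ is not constant. Let $y\in\cO_d$ be the lowest term of
$f-f(0)$. Since $\Delta_s-\Delta$ lowers the degree by at most 1, we have
$y\in Z$. If $d\geq np-2$, then $f-f(0)\in\Kee z_s$. In this case
$f(0)\in\fg(s)$, so $f(0)=0$ by (a), and we are done.

Suppose that $1\leq d\leq np-3$. If $b\in B$ is homogeneous and
$X_yb\neq0$, then $X_yb$ is the lowest term of $X_f(s^{-1}b)$. Hence
$\rk X_y|_B\leq\rk\ad_f$. We obtain a contradiction by proving that
$\rk X_y|_B>2n$. Let $r\geq1$ be the dimension of the span of the first
partial derivatives of $y$. This is the rank of $X_y$ on $B_1=\cO_1$.

\emph{Case $r>n$.} The NIS on $\fg(1)=B$ pairs $B_i$ with $B_{np-2-i}$.
Set $k=np-1-d\geq2$. By \eqref{cubic}, the ranks of $X_y$ on $B_1$ and on
$B_k$ both equal the rank of the pairing $\int ygh$ on $B_1\times B_k$.
Since $X_y$ is homogeneous and $k\neq1$, we get $\rk X_y|_B\geq2r>2n$.

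\emph{Case $r\leq n$.} The constant vector fields that kill $y$ form a
sum $K_0\oplus K_1$. Here $K_0$ lies in the span of the $\partial_{x_i}$,
and $K_1$ lies in the span of the $\partial_{\xi_i}$, which is the dual
space. The two subspaces $K_0$ and $K_1^\perp$ are spanned by parts of a
common basis. So, after applying some $L_{g,1}$, we may assume that $y$
involves only a set $W$ of $r$ coordinates, and that the derivatives
$\partial_wy$, where $w\in W$, are linearly independent. If $w'$ denotes
the conjugate of $w$, then
\[
X_y=\sum_{w\in W}\pm(\partial_wy)\,\partial_{w'} .
\]
Call an index $i$ \emph{free} if $x_i,\xi_i\notin W$. The number $\ell$
of free indices satisfies $r+\ell\geq n$. By \eqref{degrees}, a monomial
of degree $\leq3$ that contains no two conjugate coordinates lies in $B$.

Let $\ell\geq1$. Let $m$ run over $1$ and the monomials $x_i$, $x_i^2$,
$\xi_i$ with $i$ free. For $w\in W$, the monomials $w'm$ lie in $B$.
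Their images $\pm(\partial_wy)m$ are linearly independent. So the rank is
at least
\[
r(1+3\ell)=2(r+\ell)+r(\ell-1)+2\ell(r-1).
\]
This exceeds $2n$, since $r=\ell=1$ is impossible for $n\geq4$.

Let $\ell=0$. Then $r=n$, and the set $W'$ of conjugates is the
complement of $W$. The $\partial_wy$ are linearly independent polynomials
in $W$. Hence a polynomial in $W'$ killed by $X_y$ has all derivatives
zero, and is constant. The square-free monomials in $W'$ of degrees 1 and
2 lie in $B$. So the rank is at least $n+\binom n2>2n$.
\end{proof}

The second step is a version of the realization theorem for transitive
Lie algebras, cf.\ \cite{Bl}.

\begin{Lemma}\label{real}
For every isomorphism $\varphi\colon\fg(s)\to\fg(t)$ there is a unique
automorphism $\Phi$ of $\cO$ such that $\Phi X_f\Phi^{-1}=X_{\varphi f}$
for all $f\in\fg(s)$.
\end{Lemma}

\begin{proof}
Let $\fG_s$ be the restricted Lie superalgebra of derivations of $\cO$
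generated by the $X_f$ with $f\in\fg(s)$. It preserves $\fg(s)$, and by
(b) it acts on $\fg(s)$ faithfully. So $\fG_s$ is the restricted
superalgebra generated by the inner derivations of $\fg(s)$. Therefore
$\varphi$ induces an isomorphism $\fG_s\to\fG_t$, and an isomorphism
$\tilde\varphi\colon U_s\to U_t$ of the restricted enveloping Hopf
superalgebras.

Let $\fH_s=\{D\in\fG_s\mid D(\cO)\subset\fm\}$. By (b), it has
codimension $n|n$ in $\fG_s$. We claim that
\[
\fH_s=\{D\in\fG_s\mid Dz_s\in\Kee z_s\}.
\]
Indeed, $\fH_s$ preserves $\fg(s)\cap\fm^{np-2}=\Kee z_s$. Let
$D\notin\fH_s$ be even or odd, with constant part $\partial\neq0$. Then
$Dz_s\equiv\partial z$ modulo $\fm^{np-2}$, and
$\partial z=\pm\Delta(\partial\bar u)\neq0$ because $Z_{np-1}=0$. This
proves the claim. By Lemma \ref{rank}, $\varphi(\Kee z_s)=\Kee z_t$.
Hence $\tilde\varphi(\fH_s)=\fH_t$.

Consider the pairing
\[
U_s/\fH_sU_s\times\cO\longrightarrow\Kee,\qquad(v,a)\longmapsto(va)(0).
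\]
By (c), it has no kernel in $\cO$. By the Poincar\'e--Birkhoff--Witt
theorem, $\dim U_s/\fH_sU_s\leq p^n2^n=\dim\cO$. So the pairing is
perfect, and the same holds for $t$. Hence there is a unique even linear
bijection $\Phi$ of $\cO$ such that
\begin{equation}\label{Phi}
\big(\tilde\varphi(v)\,\Phi a\big)(0)=(va)(0)
\quad\text{for all }v\in U_s,\ a\in\cO .
\end{equation}
Replacing $v$ by $vX_f$ shows that $\Phi X_f=X_{\varphi f}\Phi$. By the
Leibniz rule, the pairing makes the multiplication of $\cO$ dual to the
comultiplication of $U_s$. Since $\tilde\varphi$ preserves
comultiplication, $\Phi$ is multiplicative.

Any automorphism as in the statement preserves values at $0$, and hence
satisfies \eqref{Phi}. This gives uniqueness.
\end{proof}

\begin{Proposition}\label{geom}
With $\Phi$ as in Lemma \ref{real}, the operator
$\Psi\colon a\mapsto t\,\Phi(s^{-1}a)$ is a symmetry, and $\Psi(s)=t$.
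\end{Proposition}

\begin{proof}
Set $\{a,b\}'=\Phi\{\Phi^{-1}a,\Phi^{-1}b\}$. Like the Buttin bracket,
this is an odd biderivation of $\cO$ invariant under all $X_g$ with
$g\in\fg(t)$. The values of the two brackets at $0$ depend only on linear
parts, and they define two non-degenerate odd forms on $\cO_1$. By (d),
both forms are $B_2$-invariant, and Schur's lemma shows that they are
proportional. So, for some $\lambda\neq0$, all values of
$\{\cdot,\cdot\}'-\lambda\{\cdot,\cdot\}$ lie in $\fm$. Their span is
$\fg(t)$-stable, hence zero by (c). Thus
\[
\Phi\{a,b\}=\lambda\{\Phi a,\Phi b\}.
\]

For $f\in\fg(s)$, we now have
$X_{\varphi f}=\Phi X_f\Phi^{-1}=\lambda X_{\Phi f}$. So
$\lambda\Phi f-\varphi f$ is a constant, and therefore
$\Delta_t\Phi f=0$.

The operators $\Phi\Delta_s\Phi^{-1}$ and $\lambda\Delta_t$ both satisfy
\eqref{BV} with the bracket $\lambda\{\cdot,\cdot\}$. Hence their
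difference is an odd derivation. Both operators vanish on
$\Phi(\fg(s))$, which generates $\cO$ by (b). So
$\Phi\Delta_s=\lambda\Delta_t\Phi$, which means that
$\Psi\Delta=\lambda\Delta\Psi$. Finally, $\Psi=w\Phi$ with
$w=t\,\Phi(s)^{-1}$, and clearly $\Psi(s)=t$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
By Propositions \ref{equiv} and \ref{geom}, $\fg(s)\simeq\fg(t)$ if and
only if $[t]=\kappa M[s]$ for some $\kappa$ and $M$. Take $s=s_\sigma$ and
$t=s_\tau$. \qed

\section{Constructing wild families}\label{s5}

\subsection{Encoding systems of subspaces}\label{enc}
Let $V$ be a vector space of dimension $m$, with subspaces
$E_1,\dots,E_5$ and an element $\omega\in\Lambda^2V\oplus\Lambda^4V$. Put
$E_6=E_7=V$, and let
\[
\widetilde V=V\oplus P_1\oplus\dots\oplus P_7,\quad\text{where }
\dim(E_j\oplus P_j)=2(m+j+2).
\]
Let $\pi_j$ be the exterior product of a basis of $E_j$ and a fixed basis
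of $P_j$. Take $n=\dim\widetilde V$, identify $\Lambda$ with the exterior
algebra of $\widetilde V$, and set
\[
\sigma=\omega+\pi_1+\dots+\pi_7\in\Lambda_\ev .
\]
Let $\sigma'$ be built in the same way from $(V;E_j';\omega')$, where
$\dim E'_j=\dim E_j$.

\begin{Lemma}\label{mark}
If $\kappa M\sigma=\sigma'$, then $MV=V$, $ME_j=E_j'$ for all $j$, and
$\kappa M\omega=\omega'$. Conversely, any $M\in\GL(V)$ such that
$ME_j=E'_j$ for all $j$ and $M\omega=\omega'$ extends to an element of
$\GL(\widetilde V)$ that sends $\sigma$ to $\sigma'$.
\end{Lemma}

\begin{proof}
The degrees of the $\pi_j$ are distinct and greater than 4. So
$\kappa M\omega=\omega'$ and $\kappa M\pi_j=\pi_j'$. A non-zero
decomposable multivector determines its subspace, hence
$M(E_j\oplus P_j)=E'_j\oplus P_j$. It remains to note that
\[
V=(V\oplus P_6)\cap(V\oplus P_7)\quad\text{and}\quad
E_j=V\cap(E_j\oplus P_j).
\]
For the converse, let $M$ act on each $P_j$ with the determinant that
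makes $M\pi_j=\pi_j'$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
1) We use the classical passage from matrices to systems of subspaces,
cf.\ \cite{GP}. For a pair $A=(A_1,A_2)$, take $V=\Kee^k\oplus\Kee^k$ and
$\omega=0$. Let $E_1,E_2$ be the two summands, and let $E_3,E_4,E_5$ be
the graphs of $1$, $A_1$, $A_2$. Use the bases of the graphs that lie over
the standard basis of $\Kee^k$. Then $\sigma(A):=\sigma$ is polynomial in
$A$.

An element of $\GL(V)$ preserves $E_1$, $E_2$ and $E_3$ if and only if it
has the form $g\oplus g$. It then sends the graph of $A_i$ to the graph
of $gA_ig^{-1}$. Now apply Lemma \ref{mark} and Theorem \ref{th2}.

2) Let $R=\Kee^k$ have structure constants $c_{ij}^l$. Take
$V=R^*\oplus R^*\oplus R\oplus\Kee v$. Let $r_i$ be the standard basis of
$R$, and let $a^i$ and $b^i$ be the dual bases in the two copies of $R^*$.
Let $E_1,\dots,E_4$ be the four summands, and let $E_5$ be the span of
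the $a^i+b^i$. Set
\[
\omega=\sum_ia^i\wedge r_i+\sum_{i,j,l}c_{ij}^l\,a^i\wedge b^j\wedge r_l\wedge v ,
\]
and let $\sigma(R):=\sigma$. An isomorphism $R\to R'$ induces an element
of $\GL(V)$ that fixes $v$, preserves all $E_j$, and sends $\omega$ to
$\omega'$. By Lemma \ref{mark}, $\sigma(R)$ and $\sigma(R')$ lie in one
orbit.

Conversely, let $\kappa M\sigma(R)=\sigma(R')$. By Lemma \ref{mark}, $M$
acts by one and the same operator $g$ on both copies of $R^*$, preserves
$R$, and multiplies $v$ by a scalar $\nu$. Put $\gamma=\kappa M|_R$. In
degree 2, the equality $\kappa M\omega=\omega'$ says that $g$ is the
inverse transpose of $\gamma$. In degree 4, it says that $\gamma$ carries
the multiplication of $R$ to $\nu^{-1}$ times that of $R'$. Hence
$\nu^{-1}\gamma\colon R\to R'$ is an isomorphism of algebras. Now apply
Theorem \ref{th2}.

It remains to exhibit a grading. Choose the basis
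$\theta_1,\dots,\theta_n$ compatible with the decomposition of
$\widetilde V$, with $\theta_1,\theta_2\in P_1$. Each monomial of $\sigma$
contains either both of $\theta_1,\theta_2$ or neither. Give $x_1$ and
$\xi_2$ degree $1$, give $x_2$ and $\xi_1$ degree $-1$, and give the other
coordinates degree $0$. Then $\Delta$ and $s_\sigma$ have degree $0$. So
\eqref{def} respects this grading, and $x_1\in\im\Delta$ has degree $1$.
\qed

\subsection{Proof of Corollary \ref{cor}}
By a theorem of Gordeev and Popov \cite{GoP}, every linear algebraic
group over an algebraically closed field is isomorphic to $\Aut R$ for
some finite dimensional, not necessarily associative, algebra $R$. Let
$\sigma=\sigma(R)$, and let $S$ be the stabilizer of $\sigma$ in
$\Kee^\times\times\GL(n)$.

To $\varphi\in\Aut\fg(s_\sigma)$ assign the automorphism $\Phi$ of Lemma
\ref{real}, then its linear part, and then the pair $(\kappa,M)$ of Lemma
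\ref{lin}. By Proposition \ref{geom} and Lemma \ref{weight}, this is a
homomorphism $\Aut\fg(s_\sigma)\to S$. It is onto by the proof of
Proposition \ref{equiv}, because the symmetries $\Psi_f$ have trivial
linear parts. Finally, the proof of Theorem \ref{th3}, 2) shows that
$(\kappa,M)\mapsto\nu^{-1}\kappa M|_R$ is a homomorphism of $S$ onto
$\Aut R$. \qed

\end{document}
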